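# Edge dislocations without cut-off: the Groma–Balogh limit and its critical temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $n$ edge dislocations of both signs that glide on parallel slip planes in a two-dimensional periodic crystal. They interact through the singular stress field of linear elasticity, with no core regularisation and no collision rule.

We prove that at every fixed positive temperature their empirical measures converge, at an algebraic rate, to the solution of the inviscid Groma–Balogh equations, for as long as that solution is regular. The initial configurations must satisfy a separation condition, which is compatible with any bounded initial densities.

If slip planes of opposite sign may be as close as $n^{-\alpha}$, with $\alpha>1$, there is a sharp transition at the inverse temperature $\alpha/(\alpha-1)$. Below this value, convergence holds on a time interval independent of $n$. Above it, dipoles stay bound and convergence can fail.

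At zero temperature we prove convergence when the stress exceeds the dipole passing stress, and we show that this threshold is sharp too. We also prove convergence for independent initial positions with diffusivity as small as $n^{-1}\log^4 n$, and weak–strong uniqueness for the limit equations.

## 1. Introduction

### 1.1. Gliding dislocations and their densities

For identical particles, much is known about mean-field limits with Coulomb-type forces. Repulsive flows are covered by the modulated energy [Ser20], and recent methods reach attractive forces in the plane [NS26, DJ26]. Systems with two signs pose a different problem. A common field drives the two species through each other, so each particle has many close encounters with particles that attract it. Any of these may end in a bound pair, which no longer moves with the field.

The main example comes from plasticity. Straight parallel edge dislocations appear as signed points in a cross-section of a crystal. Each glides along a fixed line, its *slip plane*. Groma and Balogh [GB99] proposed transport equations for the two densities, and these underlie much of continuum dislocation dynamics. Global weak solutions were constructed in [CEMR10].

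Garroni, van Meurs, Peletier and Scardia [GMPS20] asked for a rigorous derivation of these equations from discrete dislocations. They obtained one after smoothing the interaction at a length $\delta_n$. For standard regularisations their hypothesis requires $\delta_n\gtrsim(\log n)^{-1/2}$, far above the distance between dislocations. They also showed that, with the singular interaction, dipoles of size $o(n^{-2})$ stay at rest and the equations fail. They left open whether noise or random initial data restore convergence.

Later work treats slowly regularised screw dislocations [HMP20], one-dimensional models [MPP22, PS22], and singular screw dislocations with noise strong enough to survive in the limit [MPS24]. We know of no derivation of the two-dimensional inviscid equations from the singular interaction. We therefore ask:

> When do edge dislocations, with their unmodified elastic interaction, follow the Groma–Balogh equations?

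### 1.2. Formal setup

Let $\mathbb T=\mathbb R/\mathbb Z$. Dislocation $i$ has position $z_i=(x_i,y_i)\in\mathbb T^2$ and sign $b_i=\pm1$. The interaction potential $V$ is the periodic version of $V_{\rm edge}$, where

$$V_{\rm edge}(z)=-\log|z|+\frac{x^2}{|z|^2},\qquad -\partial_xV_{\rm edge}(z)=\frac{x(x^2-y^2)}{|z|^4}.\tag{1.1}$$

Put $K=-\partial_xV$, and let $F$ be an applied shear stress. The heights $y_i$ are constant, and

$$dx_i=b_i\Big(\frac1n\sum_{j\ne i}b_jK(z_i-z_j)+F(z_i)\Big)dt+\sqrt{2\nu}\,dB_i,\tag{1.2}$$

with independent Brownian motions $B_i$ and $\nu\ge0$. If the heights are distinct, the drift is Lipschitz and (1.2) is globally well posed. For $\nu=0$ and $F=-\partial_xU$ this is the unregularised slip-confined system of [GMPS20].

The empirical measures are $\mu_n^\pm=\frac1n\sum_{b_i=\pm1}\delta_{z_i}$. Their expected limit solves the Groma–Balogh equations

$$\partial_t\rho^\pm\pm\partial_x(\rho^\pm u)=0,\qquad u=K*\kappa+F,\qquad \kappa=\rho^+-\rho^-.\tag{1.3}$$

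### 1.3. Keeping the singularity

In polar coordinates $-\partial_xV_{\rm edge}=\sin4\theta/(4y)$. Hence

$$\max_x\big(-\partial_xV_{\rm edge}(x,y)\big)=\frac1{4|y|},\quad\text{attained at }x=(1+\sqrt2)|y|.\tag{1.4}$$

Two opposite dislocations on planes at distance $a/n$ can thus pass each other only if the stress exceeds the *passing stress* $1/(4a)$. Since $1/n$ is the typical distance between planes, trapping is a leading-order effect.

Thermal motion competes with trapping. The natural scaling is

$$\nu=\frac1{\beta n},\qquad 0<\beta<\infty .$$

The Gibbs weight is then $\exp(-\beta\sum_{i<j}b_ib_jV(z_i-z_j))$, so $\beta$ is an inverse temperature that does not scale with $n$. This noise is invisible macroscopically. For $\beta>1$, Kramers' formula suggests that a dipole of height $n^{-\alpha}$ survives a stress of order one for a time $n^{\vartheta-1}$, where

$$\vartheta:=(\alpha-1)(\beta-1)_+ .\tag{1.5}$$

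### 1.4. Results: two sharp thresholds

We show that these two-body predictions govern the many-body limit. In the first three results, dislocations of equal sign are assumed to satisfy $|z_i-z_j|\,|y_i-y_j|\ge c/n$ initially.

1. **Any positive temperature.** If the slip planes are $c/n$ apart, then for every $\beta<\infty$ the system converges to (1.3), on every interval on which the solution is regular (Theorem 3.1). The stress may vanish or change sign.
2. **The critical temperature.** If opposite planes are only $n^{-\alpha}$ apart, convergence holds when $\vartheta<1$, at least on an initial time interval. When $\vartheta>1$ it fails for an array of dipoles (Theorem 4.1). This gives the temperature at which dipoles like those of [GMPS20] stop being a counterexample.
3. **Zero temperature.** If opposite planes are $a/n$ apart, the deterministic system converges when $|u|>1/(4a)$ (Theorem 3.4). The constant cannot be lowered (Theorem 4.1).
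4. **Independent data.** For independent initial positions, convergence holds if $n^{-1}\log^3n\ll\nu\le n^{-\zeta}$ for some $\zeta>0$ (Theorem 3.5).

The same estimates show that a regular solution is unique among the weak solutions of [CEMR10, GMPS20] (Theorem 3.6).

### 1.5. Comments and open problems

*The method.* We control the mean-square distance between the dislocations and the characteristics of (1.3). Since dislocations move only horizontally, each dyadic length scale contributes a bounded amount to its growth rate. Adding the scales gives the rate $\log n$, which is too large for long times. Lemma 2.2 reduces this to $\sqrt{\log n}$, with no density bound on the particle system. At the shortest scales, all forces are controlled by counting, except those within pairs of opposite sign. These are large, and we show that they average out in time.

*Borrowed ideas.* The symmetrisation in Lemma 2.2 goes back to Melnikov and Verdera [MV95]. Square roots of the number of scales appear in estimates for Riesz transforms [ENV10]. We combine this with a commutator bound in the manner of [CET94], and with a third-moment bound for one-sided Lipschitz functions that is familiar from Burgers' equation. Growth rates of order $\sqrt{\log n}$ were used for mean-field limits in [LP17].

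Horizontal transport distances and separated slip planes appear in [MPS17]. The passing stress is classical [HL82], and its role in upscaling is studied by asymptotic methods in [CXZ16]. Field-assisted unbinding of logarithmic pairs is known from superfluid films [AHNS80]. Our one-dimensional stochastic estimates use standard scale functions. Theorem 4.1(b) refines the trapping argument of [GMPS20].

*What is not proved.* Unlike [GMPS20], we need a regular limit solution. For $0<\vartheta<1$ we do not reach its whole lifespan, and we do not treat $\vartheta=1$. For independent data, the case of fixed temperature remains open; we miss it by a power of $\log n$. Slip-plane confinement is essential to the proofs, so screw dislocations are not covered.

Section 2 contains the assumptions and the static estimates. Section 3 proves convergence and Section 4 non-convergence. Initial data are constructed in Appendix A.

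## 2. Precise formulation and preliminary estimates

### 2.1. Notation

| Symbol | Meaning |
|---|---|
| $\lvert x\rvert$, $\lvert z\rvert$ | distance to the origin in $\mathbb T$, $\mathbb T^2$ |
| $z_{ij}=(x_{ij},y_{ij})$ | $z_i-z_j$ |
| $\lVert f\rVert_p$ | norm in $L^p(\mathbb T^2)$ |
| $\lVert\mu\rVert_*$ | dual bounded Lipschitz norm |
| $\mathsf d(\boldsymbol\mu,\boldsymbol\rho)$ | $\lVert\mu^+-\rho^+\rVert_*+\lVert\mu^--\rho^-\rVert_*$ |
| $\lvert v\rvert_n$ | $(\frac1n\sum_iv_i^2)^{1/2}$, for $v\in\mathbb R^n$ |
| $\lVert v\rVert$ | $(\mathbb E\lvert v\rvert_n^2)^{1/2}$, for a random vector |

Constants $C,c>0$ may depend on the limit solution and on the fixed parameters of each statement. They do not depend on $n$, on time, or on the auxiliary scales. We always take $n$ large.

### 2.2. General setup

We assume throughout:

- **(V)** $V$ is even in each variable and smooth on $\mathbb T^2\setminus\{0\}$, and $V-V_{\rm edge}$ extends smoothly to the origin.
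- **(F)** $F$ is Lipschitz on $\mathbb T^2$.

The edge potential constructed in [GMPS20, Section 2.3.2] satisfies (V).

Fix a smooth radial function $0\le\chi\le1$, equal to $1$ on $B_{1/2}$ and compactly supported in $B_1$. For $0<h\le1/2$ split $K$ into

$$S_h=K\chi(\cdot/h),\qquad K_h=K-S_h,$$

and put $K_0=K$. Both parts are odd, and

$$|\nabla^kK_h(z)|\le C(|z|+h)^{-1-k},\qquad k=0,1,2.\tag{2.1}$$

For $0\le h\le r\le1/2$ and bounded $f$,

$$\|(K_h-K_r)*f\|_\infty\le Cr\|f\|_\infty,\qquad\|K_r*f\|_\infty\le Cr^{-2}\|f\|_* .\tag{2.2}$$

**Definition 2.1.** A *regular solution* on $[0,T]$ is a weakly continuous distributional solution $\boldsymbol\rho=(\rho^+,\rho^-)$ of (1.3), nonnegative and of total mass one, such that $\|\rho^\pm(t)\|_\infty$ and $\|\nabla u(t)\|_\infty$ are bounded on $[0,T]$.

For smooth data and smooth $F$, a regular solution exists for a positive time. Indeed, $\kappa\mapsto\nabla K*\kappa$ is a bounded Fourier multiplier, so the usual $H^s$ energy method applies for $s>2$; compare [EH10, LMX14].

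Fix a regular solution. The flows $\Phi^\pm_t$ of the fields $(\pm u,0)$ preserve heights, are uniformly bi-Lipschitz, and transport $\rho^\pm(0)$ to $\rho^\pm(t)$.

We use the following conditions on the initial configuration. Here $A\ge1$, $\zeta>0$ and $\alpha\ge1$ are fixed, while $m\ge1$ may depend on $n$.

- **(A1)** $\mathsf d(\boldsymbol\mu_n(0),\boldsymbol\rho(0))\le An^{-\zeta}$.
- **(A2)$_m$** Every closed rectangle $I\times J$ with $|J|\le|I|$ contains at most $m+An|I||J|$ dislocations of each sign.
- **(A3)$_\alpha$** $|y_{ij}|\ge n^{-\alpha}/A$ whenever $b_i\ne b_j$.

Condition (A2)$_1$ implies that distinct dislocations of equal sign satisfy

$$|z_{ij}(0)|\,|y_{ij}|\ge\frac1{An},\qquad\text{and in particular}\quad|y_{ij}|\ge\frac1{An}.\tag{2.3}$$

Conversely, (2.3) implies (A2)$_1$ with $2A$ in place of $A$. Every bounded $\boldsymbol\rho(0)$ has approximations that satisfy (A1), (A2)$_1$ and (A3)$_1$; see Lemma A.1.

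We compare the dislocations with the *reference particles* $\bar z_i(t)=\Phi_t^{b_i}(z_i(0))$. Put

$$\xi_i=x_i-\bar x_i,\qquad\bar u_i=u(t,\bar z_i),$$

where $\xi_i$ is lifted continuously to $\mathbb R$ with $\xi_i(0)=0$. Under (A1),

$$\mathsf d(\boldsymbol\mu_n(t),\boldsymbol\rho(t))\le|\xi(t)|_n+Cn^{-\zeta}.\tag{2.4}$$

Since $\|\kappa(t)-\kappa(t')\|_*\le C|t-t'|$, estimate (2.2) gives

$$|\bar u_i(t)-\bar u_i(t')|\le C|t-t'|^{1/3}.\tag{2.5}$$

Finally, pull a rectangle back by $\Phi_t^\pm$ and apply (A2)$_m$. For $0<s\le w$ and every $(x,y)$ this gives

$$\#\{j:\ b_j=\pm1,\ |\bar x_j(t)-x|\le w,\ |y_j-y|\le s\}\le m+Cnsw.\tag{2.6}$$

### 2.3. The stress created by horizontal displacements

The next lemma is the main static estimate. The stress is evaluated at the displaced points, whose law may be singular.

**Lemma 2.2.** Let $0<h\le1/2$, and let $L\in C^2(\mathbb T^2)$ be odd and satisfy the bounds (2.1). Let $b\in\{\pm1\}$, $\bar Z\in\mathbb T^2$ and $\xi\in\mathbb R$ be random variables, and put $Z=\bar Z+\xi e_1$. Let $\bar\mu^\pm$ and $\mu^\pm$ be the laws of $\bar Z$ and $Z$ restricted to $\{b=\pm1\}$. If $\bar\mu^\pm$ have densities bounded by $M$, then

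$$\mathbb E\big|L*(\mu^+-\mu^--\bar\mu^++\bar\mu^-)(Z)\big|^2\le CM^2\log(1/h)\,\mathbb E\xi^2 .$$

*Proof.* Put $Q=M^2\mathbb E\xi^2$, which we may assume finite, and $\lambda^\pm=\mu^\pm-\bar\mu^\pm$.

*Step 1: A splitting at each scale.* Fix a sign and omit it from $\lambda,\mu,\bar\mu$. Define $f$ by

$$\int\phi f=\mathbb E\Big[\mathbf 1_{\{b=\pm1\}}\int_0^\xi\phi(\bar Z+\ell e_1)\,d\ell\Big].$$

Then $\lambda=-\partial_xf$. The inner integral is at most $2|\xi|$ times the horizontal Hardy–Littlewood maximal function of $\phi$ at $\bar Z$. By Cauchy–Schwarz and the maximal theorem, $f\in L^2$ and $M\|f\|_2^2\le CQ$.

Since $\mu\ge0$, we have $\partial_xf\le M$. Suppose first that $f$ is smooth. From $|p-p'|^3\le4|p^3-p'^3|$ and periodicity,

$$\|f(\cdot+\ell e_1)-f\|_3^3\le4|\ell|\int|\partial_xf^3|=8|\ell|\int(\partial_xf^3)_+\le24|\ell|M\|f\|_2^2 .$$

Mollification extends this bound to our $f$. For $s>0$ put

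$$p_0=f-f(\cdot+se_1),\qquad p_1=\frac1s\int_0^s\big(f(\cdot+\ell e_1)-f\big)\,d\ell .$$

Then

$$\lambda=s^{-1}p_0+\partial_xp_1,\qquad\|p_0\|_3+\|p_1\|_3\le C(sQ)^{1/3}.\tag{2.7}$$

*Step 2: Dyadic pieces.* A radial partition of unity gives $L=\sum_{j=0}^JL_j$ with $1\le J\le C\log(1/h)$. Each $L_j$ is odd, is supported in $|z|\le s_j:=2^{-j}$, and satisfies $|\nabla^kL_j|\le Cs_j^{-1-k}$ for $k\le2$. By (2.7) with $s=s_j$ and Young's inequality,

$$\|\nabla L_j*\lambda^\pm\|_3\le Cs_j^{-2/3}Q^{1/3}.\tag{2.8}$$

Moreover $|k||\widehat L_j(k)|\le C\min\{s_j|k|,(s_j|k|)^{-1}\}$, and the sum of these bounds over $j$ is bounded. Thus $\|L*\lambda\|_2\le C\|f\|_2$, and

$$\int|L*\lambda^\pm|^2\,d(\bar\mu^++\bar\mu^-)\le CQ.\tag{2.9}$$

*Step 3: The symmetrised cubic term.* Let $\lambda^1,\lambda^2,\lambda^3\in\{\lambda^+,\lambda^-\}$ and $v^l=L*\lambda^l$. We claim that

$$\Big|\int v^1v^2\,d\lambda^3+\int v^2v^3\,d\lambda^1+\int v^3v^1\,d\lambda^2\Big|\le CJQ.\tag{2.10}$$

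Put $v_j^l=L_j*\lambda^l$ and $\phi_j^l=\sum_{k<j}v_k^l+\frac12v_j^l$, so that $v^1v^2=\sum_j(\phi_j^1v_j^2+\phi_j^2v_j^1)$. The expression in (2.10) is then the sum, over $j$ and over cyclic permutations, of

$$\int\phi_j^1v_j^2\,d\lambda^3+\int\phi_j^1v_j^3\,d\lambda^2=\iint H(z,z')\,d\lambda^2(z')\,d\lambda^3(z).$$

Here $H(z,z')=(\phi(z)-\phi(z'))L_j(z-z')$ with $\phi=\phi_j^1$, because $L_j$ is odd.

Insert (2.7) with $s=s_j$ for both measures and integrate by parts. The four resulting kernels are $s^{-2}H$, $s^{-1}\partial_xH$, $s^{-1}\partial_{x'}H$ and $\partial_x\partial_{x'}H$. Each is bounded by

$$Cs^{-2}\mathbf 1_{\{|z-z'|\le s\}}\Big(\frac{|\phi(z)-\phi(z')|}s+|\nabla\phi(z)|+|\nabla\phi(z')|\Big).$$

Apply Hölder's inequality for fixed $z-z'$, and then integrate over $z-z'$. This bounds the double integral by $C(s_jQ)^{2/3}\|\nabla\phi\|_3$. Summing (2.8) over $k\le j$ gives $\|\nabla\phi\|_3\le Cs_j^{-2/3}Q^{1/3}$. So each $j$ contributes at most $CQ$, which proves (2.10).

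*Step 4: Conclusion.* By (2.9), the bound (2.10) remains true if the integrating measures $\lambda^\pm$ are replaced by $\mu^\pm$. Write $X_{+-}=\|L*\lambda^+\|_{L^2(\mu^-)}$, and similarly for the other signs. Taking three equal signs gives $X_{++}^2+X_{--}^2\le CJQ$. Taking exactly two equal signs gives

$$X_{+-}^2\le CJQ+2X_{++}X_{-+},\qquad X_{-+}^2\le CJQ+2X_{--}X_{+-}.$$

All four quantities are finite, since $L$ is bounded. Adding the last two inequalities shows that each is at most $C\sqrt{JQ}$. ∎

We return to the dislocations. The next two results are deterministic, and hold at any time for any horizontal positions.

For $0<s\le w$ let $R_i(w,s)=\{j:|x_{ij}|\le w,\ |y_{ij}|\le s\}$, which includes $i$. Let $N_i(w,s)$ be the larger of the numbers of positive and of negative dislocations in this set. Define

$$\Theta_i(w,s)^2=\frac1{N_i(w,s)}\sum_{j\in R_i(w,s)}(|\xi_j|+w)^2 .$$

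**Lemma 2.3 (Crowding requires displacement).** We have $|\Theta(w,s)|_n\le3(|\xi|_n+w)$. Under (A2)$_m$,

$$N_i(w,s)\ge2m\quad\Longrightarrow\quad\frac{N_i(w,s)}{ns}\le C\,\Theta_i(w,s).$$

*Proof.* Split the rectangle around $z_j$ into four quadrants. If a quadrant contains $k$ dislocations, each of them has $N_i\ge k/2$. Hence $\sum_{i\in R_j}1/N_i\le8$, and exchanging the sums gives the first claim.

By (2.6), for any $r>0$ at most $m+C'nsr$ indices $j\in R_i$ of one sign satisfy $|\xi_j|+w\le r$. Take $r=N_i/(4C'ns)$. If $N_i\ge2m$, then at least $N_i/4$ indices violate this inequality. Thus $\Theta_i\ge r/2$. ∎

The *long-range stress* on dislocation $i$ is

$$\sigma_i=\frac1n\sum_jb_jK_h(z_{ij})+F(z_i).$$

**Proposition 2.4.** Assume (A1) and (A2)$_m$. If $0<\varepsilon\le1/4$ and

$$\max\{m/(nh),\ h,\ n^{-\zeta}\}\le\varepsilon^3,\tag{2.11}$$

then $|\sigma-\bar u|_n\le C\sqrt{\log n}\,(|\xi|_n+\varepsilon)$.

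*Proof.* Put $w=m/(nh)+h$. Choose an index $i$ uniformly at random and, independently, a point $\eta$ uniformly in $[-w,w]\times[-h,h]$. Set

$$b=b_i,\qquad\bar Z=\bar z_i+\eta,\qquad Z=z_i+(0,\eta_2).$$

The horizontal displacement is $\xi_i-\eta_1$. By (2.6), $\bar Z$ has density at most $C$. Let $\bar\kappa$ and $\tilde\kappa$ be the laws of $\bar Z$ and $Z$ weighted by $b$. Then $\sigma_i-\bar u_i$ is the sum of four terms.

The first is $K_h*(\tilde\kappa-\bar\kappa)(Z)$. By Lemma 2.2 and $h\ge1/n$, its root mean square is at most $C\sqrt{\log n}\,(|\xi|_n+w)$.

The second is $\frac1n\sum_jb_jK_h(z_{ij})-K_h*\tilde\kappa(Z)$. By (2.1) and Lemma 2.3, its modulus is at most

$$\frac Cn\sum_j\frac h{(|z_{ij}|+h)^2}\le C\sum_s\frac hs\,\frac{N_i(s,s)}{ns}\le C\sum_s\frac hs\Big(\Theta_i(s,s)+\frac m{ns}\Big),$$

where $s$ runs over the values $2^kh\le2$ with $k\ge0$. Its root mean square is at most $C(|\xi|_n+h\log(1/h)+w)$.

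The third is $(K_h*\bar\kappa-K*\kappa)(Z)$. Both densities are bounded, and $\|\bar\kappa-\kappa\|_*\le C(w+n^{-\zeta})\le C\varepsilon^3$. By (2.2) with $r=\varepsilon$, this term is $O(\varepsilon)$.

The fourth is $K*\kappa(Z)-K*\kappa(\bar z_i)+F(z_i)-F(\bar z_i)$. It is $O(|\xi_i|+h)$, because $u$ and $F$ are Lipschitz. ∎

## 3. Convergence results

In this section $\boldsymbol\rho$ is a regular solution on $[0,T]$. We say that (1.2) *converges algebraically on* $[0,T_*]$ if, for some $c>0$ and all large $n$,

$$\mathbb E\sup_{t\le T_*}\mathsf d(\boldsymbol\mu_n(t),\boldsymbol\rho(t))\le n^{-c}.\tag{3.1}$$

### 3.1. Case 1: Fixed positive temperature

**Theorem 3.1.** Let $\nu=1/(\beta n)$ with $0<\beta<\infty$. Assume (A1), (A2)$_1$ and (A3)$_\alpha$, and let $\vartheta=(\alpha-1)(\beta-1)_+$.

1. If $\vartheta=0$, that is, if $\alpha=1$ or $\beta\le1$, then (1.2) converges algebraically on $[0,T]$.
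2. If $0<\vartheta<1$, then (1.2) converges algebraically on $[0,T_*]$ for some $T_*\in(0,T]$ independent of $n$.

*Structure of the proof.* We advance in short time steps. Their length, and the cut-off $h$, are chosen in terms of the current error bound $\varepsilon$. Lemma 3.2 reduces the theorem to a one-step estimate. Within a step, Proposition 2.4 controls the long-range stress, Lemma 3.3 the forces within opposite pairs, and Lemma 2.3 all other short-range forces.

For a step $[t,t+\tau]$ put

$$D_i=\sup\{|\xi_i(t')-\xi_i(t)|:\ t\le t'\le\min(t+\tau,T)\}.$$

**Lemma 3.2 (Iteration).** Assume (A1), and let $\vartheta\ge0$ and $c_0,C_1>0$. Suppose that for large $n$, whenever $t\le T$ and

$$\|\xi(t)\|\le\varepsilon,\qquad n^{-c_0}\le\varepsilon\le e^{-\sqrt{\log n}},\tag{3.2}$$

there is a deterministic $\tau\in[1/n,\varepsilon^3]$ such that

$$\|D\|\le C_1\tau\varepsilon\log(n^\vartheta/\varepsilon).\tag{3.3}$$

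Then (3.1) holds for every $T_*\le T$ with $(c_0+\vartheta)e^{-2C_1T_*}>\vartheta$.

*Proof.* Let $c(t)=(c_0+\vartheta)e^{-2C_1t}-\vartheta$ and $\varepsilon(t)=n^{-c(t)}$. For $t\le T_*$ and large $n$, this lies in the range (3.2). Since $1-e^{-2C_1\tau}\ge C_1\tau$ for small $\tau$,

$$\varepsilon(t+\tau)\ge\varepsilon(t)\big(1+C_1\tau\log(n^\vartheta/\varepsilon(t))\big).$$

Let $\xi_i^*(t)=\sup_{t'\le\min(t,T)}|\xi_i(t')|$. By induction, $\|\xi^*(t)\|\le\varepsilon(t)$ at the end of each step that starts in $[0,T_*]$. Hence $\|\xi^*(T_*)\|\le n^{-c(T_*)/2}$ for large $n$. Now use (2.4). ∎

In the range (3.2) we have $\sqrt{\log n}\le\log(1/\varepsilon)$, and $\varepsilon$ is smaller than any negative power of $\log n$. We use both facts without further comment.

In the next lemma $S_r$ is regarded as a compactly supported function on $\mathbb R^2$.

**Lemma 3.3 (Thermal release of a pair).** Let $\nu=1/(\beta n)$ and $n^{-1/2}\le\varepsilon\le1/\log n$, and set

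$$r=\frac1{n\varepsilon},\qquad\tau=n^{\vartheta-1}\varepsilon^{-\beta-8}.$$

Let $|y|\ge n^{-\alpha}/A$ and $|v|\le1/\varepsilon$. Suppose that the real-valued process $q$ solves

$$dq=\Big(v+g_t-\frac2nS_r(q,y)\Big)dt+2\sqrt\nu\,dB,\tag{3.4}$$

where $g$ is progressively measurable and $|g|\le\gamma$ for a constant $\gamma$. Then

$$\Big(\mathbb E\sup_{t\le\tau}|q_t-q_0-vt|^2\Big)^{1/2}\le C(\gamma+\varepsilon)\tau .$$

*Proof.* Let $t_1$ and $t_2$ be the first and last times in $[0,\tau]$ at which $|q|\le r$, both equal to $\tau$ if there is no such time. The term $S_r$ vanishes when $|q|\ge r$. Splitting $[0,t]$ at its own first and last such times gives

$$\sup_{t\le\tau}|q_t-q_0-vt|\le\gamma\tau+2r+6\sqrt\nu\sup_{t\le\tau}|B_t|+|v|(t_2-t_1).\tag{3.5}$$

Since $n\tau\ge\varepsilon^{-2}$, the second and third terms are $O(\varepsilon\tau)$ in $L^2$. This settles the case $|v|\le\gamma+2\varepsilon$.

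By symmetry we may now assume $v>\gamma+2\varepsilon$, so that $v+g\ge2\varepsilon$. As $t_2-t_1\le\tau$ and $v\le1/\varepsilon$, it suffices to prove

$$\mathbb E(t_2-t_1)\le C\varepsilon^4\tau.\tag{3.6}$$

Put $P(q)=\int_q^\infty S_r(\ell,y)\,d\ell$. By (V), $P$ is even, vanishes outside $[-r,r]$, and equals $\log_+(r/|(q,y)|)+O(1)$. Therefore

$$\Lambda:=1+\frac1r\int_{-r}^re^{\beta P}\le C\Big(1+\frac r{|y|}\Big)^{(\beta-1)_+}\log\Big(2+\frac r{|y|}\Big)\le Cn^\vartheta\varepsilon^{-\beta-1}.$$

The function

$$\psi(q)=\frac1{2\nu}\int_0^\infty\exp\Big(-\frac{\varepsilon\ell}\nu+\beta P(q-\ell)-\beta P(q)\Big)d\ell$$

satisfies $2\nu\psi'+(2\varepsilon-\frac2nS_r)\psi=1$ and $0<\psi\le Cr\Lambda/\nu\le C\Lambda/\varepsilon$. Let $\Psi'=\psi$. By Itô's formula, $\Psi(q_t)-t$ is a submartingale.

Let $t_3$ be the first time after $t_1$ at which $q=r/\varepsilon$, capped at $\tau$. Optional stopping gives

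$$\mathbb E(t_3-t_1)\le\Psi(r/\varepsilon)-\Psi(-r)\le\frac{C\Lambda}{n\varepsilon^3}\le C\varepsilon^4\tau .$$

While $q\ge r$, the process $e^{-\varepsilon q/\nu}$ is a bounded supermartingale. Starting from $r/\varepsilon$, the probability of returning to $r$ is therefore at most $e^{-\beta(1/\varepsilon-1)}\le C\varepsilon^4$. If there is no return, then $t_2\le t_3$. This proves (3.6). ∎

*Proof of Theorem 3.1.* Let $c_0=\min\{\zeta/3,(1-\vartheta)/(\beta+13)\}$, and let $t,\varepsilon$ satisfy (3.2). Take $r$ and $\tau$ from Lemma 3.3, and put $h=\tau\varepsilon^{-2}$. Then (2.11) holds with $m=1$, and $1/n\le r\le\tau\le h\le\varepsilon^3$. In Steps 1–3 we condition on the evolution up to time $t$.

*Step 1: Dislocations move little during a step.* Let $t^*$ be the first time after $t$ at which $\sqrt{2\nu}\,|B_i-B_i(t)|=\tau$ for some $i$, capped at $t+\tau$. Then

$$\mathbb P(t^*<t+\tau)\le4ne^{-\beta n\tau/4},$$

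which is smaller than any power of $1/n$. All drifts are bounded by $Cn^\alpha$. So this event contributes less than $\varepsilon\tau$ to the $L^2$ norm of each $D_i$.

We claim that on $[t,t^*]$ every dislocation moves by at most $C\tau\log n$. Call $i$ and $j$ *tight* if $|y_{ij}|<1/(2An)$. By (2.3), each dislocation is tight with at most one other, and the rest of its drift is bounded by $C\log n$. This proves the claim for dislocations that are tight with no other.

If $i$ and $j$ are tight, their mutual force cancels in $x_i+x_j$. The drift of $x_i-x_j$ is at most $C\log n$ outside $\mathbb Z+[-1/n,1/n]$. To move by $C_2\tau\log n$, this difference must cross an interval of one third that length which avoids the exceptional set. For large $C_2$ this cannot happen before $t^*$. The claim follows.

In particular, all displacements are below $h/2$. By (2.1) and (2.3) we also have $|\sigma_i|\le C\log n$ and, for $t'\in[t,t^*]$,

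$$|\sigma_i(t')-\sigma_i(t)|\le C\tau\log n\Big(1+\frac1n\sum_j\frac1{(|y_{ij}|+h)^2}\Big)\le\frac{C\tau\log n}h\le\varepsilon.\tag{3.7}$$

*Step 2: Partners and other neighbours.* Call distinct $i,j$ *neighbours* if $|x_{ij}(t)|\le2h$ and $|y_{ij}|\le h$. By Step 1, only neighbours interact through $S_h$ before $t^*$.

Call two neighbours *partners* if they have opposite signs and each is the unique vertically closest neighbour of the other. Write $i'$ for the partner of $i$, and $i'=i$ if there is none. Put

$$\gamma_i=\sum_{j\text{ neighbour of }i,\ j\ne i'}\frac1{n|y_{ij}|}.$$

Let $j$ occur in this sum, and choose $s\in\{2^{-k}\cdot4h:k\ge0\}$ with $s/4<|y_{ij}|\le s/2$. Either $b_j=b_i$, or one of $i,j$ has a further neighbour at vertical distance at most $|y_{ij}|$. In the second case $R_i(4h,s)$ has at least three elements. In both cases $N_i(4h,s)\ge2$.

By (2.3) this forces $s\ge1/(2An)$, so only $C\log(nh)$ values of $s$ occur. The terms with a given $s$ add up to at most $8N_i(4h,s)/(ns)$. Lemma 2.3 with $m=1$ now gives

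$$|\gamma|_n\le C\log(nh)\,(|\xi(t)|_n+h).\tag{3.8}$$

*Step 3: Averaging.* We have $|S_h-S_r|\le C/r=Cn\varepsilon$. Together with (3.7), this shows that on $[t,t^*]$

$$dx_i=\Big(b_i\sigma_i(t)+g_i-\frac1nS_r(z_{ii'})\Big)dt'+\sqrt{2\nu}\,dB_i,\qquad|g_i|\le C(\gamma_i+\varepsilon),$$

where the term $S_r$ is absent if $i'=i$.

Suppose that $i$ is positive and has a partner. The term $S_r$ cancels in $x_i+x_{i'}$. The difference $q=x_i-x_{i'}$, lifted to $[-3h,3h]$, solves (3.4) with $v=\sigma_i(t)+\sigma_{i'}(t)$. Continue it after $t^*$ by solving (3.4) with $g=0$, and apply Lemma 3.3.

We now combine the sum and the difference, or simply integrate if $i'=i$. Using (2.5) and $\sqrt{\nu\tau}\le C\varepsilon\tau$, we obtain for every $i$

$$\mathbb E[D_i^2\mid\mathcal F_t]^{1/2}\le C\tau\big(|\sigma_i(t)-\bar u_i(t)|+\gamma_i+\gamma_{i'}+\varepsilon\big).\tag{3.9}$$

*Step 4: Conclusion.* The map $i\mapsto i'$ is an involution. Square (3.9), average over $i$, and take expectations. Proposition 2.4 and (3.8) give

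$$\|D\|\le C\tau\big(\sqrt{\log n}+\log(nh)\big)(\|\xi(t)\|+\varepsilon).$$

Since $nh=n^\vartheta\varepsilon^{-\beta-10}$, this implies (3.3). Lemma 3.2 applies, and allows $T_*=T$ when $\vartheta=0$. ∎

### 3.2. Case 2: Zero temperature

**Theorem 3.4.** Let $\nu=0$, and assume (A1) and (A2)$_1$. Suppose that one of the following holds:

1. for some $a>0$, planes of opposite sign are at least $a/n$ apart, and $\min_{[0,T]\times\mathbb T^2}|u|>1/(4a)$;
2. planes of opposite sign are at least $n^{\zeta-1}$ apart.

Then (1.2) converges algebraically on $[0,T]$.

By Lemma A.1, the second condition can always be arranged. Thus every regular solution of (1.3) is a limit of the deterministic, unregularised dynamics.

*Proof.* We follow the proof of Theorem 3.1 with

$$\vartheta=0,\qquad r=\frac1{n\varepsilon},\qquad\tau=\frac{\varepsilon^{-8}}n,\qquad h=\frac{\varepsilon^{-10}}n,\qquad c_0=\frac{\min\{\zeta,1\}}{13}.$$

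Only the use of Lemma 3.3 has to be replaced. In the second case $h<n^{\zeta-1}$, so there are no partners and nothing more is needed.

In the first case write $\min|u|=1/(4a)+\iota$ with $\iota>0$. For partners $i,i'$, let $\gamma=C(\gamma_i+\gamma_{i'}+\varepsilon)$ be the bound on $g$ in (3.4), and put $e=|v-2\bar u_i(t)|+\gamma$. By (1.4) and (V),

$$\frac2n|S_r(\cdot,y_{ii'})|\le\frac1{2a}+\frac Cn .$$

If $e\le\iota/2$, then $\dot q$ has a constant sign and $|\dot q|\ge\iota$. So $t_2-t_1\le2r/\iota$, and $|v|\le C$. If $e>\iota/2$, then $|v|\le Ce$. In both cases the right-hand side of (3.5) is at most $C(e+\varepsilon)\tau$.

Finally, at time $t$,

$$|v-2\bar u_i|\le|\sigma_i-\bar u_i|+|\sigma_{i'}-\bar u_{i'}|+C(|\xi_i|+|\xi_{i'}|+h).$$

Adding these terms to (3.9) does not affect Step 4. ∎

### 3.3. Case 3: Independent initial positions

Independent points violate (A2)$_1$ and form clusters of logarithmic size. Slightly more noise disperses them.

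**Theorem 3.5.** Let the pairs $(z_i(0),b_i)$ be independent with law $\boldsymbol\rho(0)$, and independent of the Brownian motions. Suppose that $\nu=\nu_n\le n^{-\zeta}$ for some $\zeta>0$, and that $n\nu_n/\log^3n\to\infty$. Then (1.2) converges algebraically on $[0,T]$.

*Proof.* We may take $\zeta\le1/8$. Since $\mathsf d$ is bounded, Lemma A.2 allows us to condition on initial data that satisfy (A1), (A2)$_m$ with $m=C\log n$, and $|y_{ij}|\ge n^{-3}$ for $i\ne j$.

Let $c_0=\zeta/5$, let $t,\varepsilon$ satisfy (3.2), and set $\tau=\varepsilon^3$ and $h=\varepsilon^{-4}/n$. Then (2.11) holds, $h^2\le1/n$, and $\nu\le\varepsilon^2\tau$. With time integrals over $[t,t+\tau]\cap[0,T]$, define

$$J_{ij}=\frac1n\int|S_h(z_{ij})|\,dt',\qquad G_i=\int|\sigma_i-\bar u_i|\,dt'+\sum_{j\ne i}J_{ij}.$$

These variables are bounded for fixed $n$. The equation for $\xi$ gives

$$\|D\|\le\|G\|+C\varepsilon\tau,\qquad\|\xi(t')\|\le\|G\|+C\varepsilon .$$

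Call distinct $i,j$ *close* if $|y_{ij}|\le h$ and $|\bar x_{ij}(t)|\,|y_{ij}|\le m/n$. This region is covered by $C\log n$ rectangles with half-sides $s=2^{-k}h$ and $w=2m/(ns)\ge s$. By (2.6), each $i$ is close to at most $Cm\log n$ others.

*Step 1: Pairs that are not close.* Suppose that $i,j$ are not close and $S_h(z_{ij}(t'))\ne0$. Then $2m/n\le|y_{ij}|\le h$, and

$$\frac1{n|y_{ij}|}\le\frac{|\bar x_{ij}(t)|}m\le\frac{|\xi_i(t')|+|\xi_j(t')|+C\varepsilon}m .$$

Group these $j$ according to $s/2<|y_{ij}|\le s$, with $s=2^{-k}h$. There are at most $C\log(1/\varepsilon)$ groups, and at time $t'$ each lies in $R_i(h,s)$.

If $N_i(h,s)\ge2m$, the sum of $\frac1n|S_h(z_{ij})|$ over the group is at most $C\Theta_i(h,s)$, by Lemma 2.3. Otherwise the group has at most $4m$ members. The last display and Cauchy–Schwarz then bound the sum by $C(|\xi_i|+\Theta_i(h,s)+\varepsilon)$.

By Lemma 2.3 and Proposition 2.4, these pairs and the long-range term together contribute at most $C\tau\log(1/\varepsilon)(\|G\|+\varepsilon)$ to $\|G\|$.

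*Step 2: Close pairs.* Order $i,j$ so that $v:=b_i\bar u_i(t)-b_j\bar u_j(t)+\varepsilon\ge\varepsilon$. By (2.5), a lift $q$ of $x_i-x_j$ satisfies

$$dq=(v+g)\,dt'+2\sqrt\nu\,dB,\qquad\int|g|\,dt'\le G_i+G_j+C\varepsilon\tau .$$

The periodic function $f(q)=\frac1n|S_h(q,y_{ij})|$ has $\int_{\mathbb T}f\le C\log n/n$. Put

$$\psi(q)=\frac1{2\nu}\int_0^\infty e^{-v\ell/(2\nu)}f(q-\ell)\,d\ell,\qquad\omega=\frac{\log n}{n\nu}.$$

Then $2\nu\psi'+v\psi=f$. Since $v\ge\nu$, we have $0\le\psi\le C\omega$. Also $\int_{\mathbb T}\psi=v^{-1}\int_{\mathbb T}f\le C\omega\varepsilon\tau$.

Let $\Psi'=\psi$, and let $\Delta$ denote increments over the step. Itô's formula gives

$$J_{ij}=\Delta\Psi(q)-\int\psi(q)g\,dt'-2\sqrt\nu\int\psi(q)\,dB .$$

Here $|\Delta\Psi(q)|\le C\omega\varepsilon\tau(1+|\Delta q|)$. Therefore

$$\|J_{ij}\|_{L^2(\mathbb P)}\le C\omega\big(\|G_i\|_{L^2(\mathbb P)}+\|G_j\|_{L^2(\mathbb P)}+\varepsilon\tau\big).$$

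Closeness is a symmetric relation of degree at most $Cm\log n$. By Schur's test, the close pairs contribute at most $C\omega m\log n\,(\|G\|+\varepsilon\tau)$ to $\|G\|$.

*Step 3: Conclusion.* Both $\omega m\log n$ and $\tau\log(1/\varepsilon)$ tend to zero. We may therefore absorb the terms containing $\|G\|$, and obtain $\|G\|\le C\tau\varepsilon\log(1/\varepsilon)$. This gives (3.3) with $\vartheta=0$, and Lemma 3.2 applies. ∎

### 3.4. Weak–strong uniqueness

In [GMPS20, Section 3.2], following [CEMR10], a *weak solution* is a nonnegative distributional solution $\boldsymbol\mu$ of (1.3), of total mass one, with $\mu^\pm\in L^\infty(0,T;L\log L)$ and $K*(\mu^+-\mu^-)\in L^1(0,T;H^1)$. These conditions make the fluxes integrable.

**Theorem 3.6.** A weak solution with initial datum $\boldsymbol\rho(0)$ coincides on $[0,T]$ with the regular solution $\boldsymbol\rho$.

*Proof.* Put $v=K*(\mu^+-\mu^-)$. We use the superposition principle [AC14, Theorem 3.4]: a nonnegative solution of a continuity equation with integrable flux is the family of time marginals of a measure on integral curves. It provides a random sign $b$ and a path $Z_t=(X_t,Y)$, with joint law $\boldsymbol\mu(t)$, such that $\dot X=b(v+F)(t,Z_t)$.

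Let $\bar Z_t=\Phi_t^b(Z_0)$, and let $W(t)$ be the $L^2$ norm of the lifted difference $X_t-\bar X_t$. Since $Y$ has a bounded density, every $\phi\in H^1$ satisfies

$$\mathbb E|\phi(Z_t)|^2\le C\int\sup_x|\phi(x,y)|^2\,dy\le C\|\phi\|_2\|\phi\|_{H^1}.\tag{3.10}$$

In particular $W$ is bounded.

Let $L$ be the convolution of $K$ with an even mollifier of width $h$. It is odd and satisfies (2.1). By (3.10), replacing $K$ by $L$ changes $v(t,Z_t)$ by at most $Ch^{1/2}\|v(t)\|_{H^1}$ in $L^2$. It changes $K*\kappa$ by at most $Ch$ uniformly. Lemma 2.2 now gives

$$W(t)\le Ch^{1/2}+C\sqrt{\log(1/h)}\int_0^tW(t')\,dt'.$$

Hence $W\le Ch^{1/2}e^{CT\sqrt{\log(1/h)}}$, which tends to zero with $h$. ∎

## 4. Non-convergence: Dipoles that stay bound

### 4.1. The initial configuration

Let $n$ be even, and let $\rho_\circ$ be a bounded density of mass $1/2$. Place positive dislocations at points $p_1,\dots,p_{n/2}$, and negative ones at $p_k-(0,d_n)$. We call this a *dipole configuration of height* $d_n$ if:

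- (A1) holds with $\boldsymbol\rho(0)=(\rho_\circ,\rho_\circ)$;
- (A2)$_1$ holds;
- planes of opposite sign are at least $d_n$ apart.

Lemma A.1 provides such configurations. The time-independent pair $(\rho_\circ,\rho_\circ)$ solves (1.3) only if $\partial_x(\rho_\circ F)=0$.

### 4.2. Sharpness of the thresholds

**Theorem 4.1.** Start (1.2) from dipole configurations, and suppose that one of the following holds:

- (a) $\nu=1/(\beta n)$, $d_n=n^{-\alpha}$ and $(\alpha-1)(\beta-1)_+>1$;
- (b) $\nu=0$, $d_n=a/n$ and $\|F\|_\infty<1/(4a)$.

Then, for every $T>0$,

$$\mathbb E\sup_{t\le T}\mathsf d\big(\boldsymbol\mu_n(t),(\rho_\circ,\rho_\circ)\big)\to0 .$$

If $\partial_x(\rho_\circ F)\ne0$, this limit solves (1.3) on no time interval.

*Proof.* Fix a dipole, with members at $z^\pm=(x^\pm,y^\pm)$. Let $\Sigma$ be the stress due to $F$ and to all other dipoles. The offset $q=x^+-x^-$ starts at zero and solves

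$$dq=\Big(g-\frac2nK(q,d_n)\Big)dt+2\sqrt\nu\,dB,\qquad g=\Sigma(z^+)+\Sigma(z^-).$$

The sum $x^++x^-$ has drift $\Sigma(z^+)-\Sigma(z^-)$.

*Case (a).* Here $\alpha,\beta>1$. On the strip between the two planes of the dipole, (2.3) gives $|\Sigma|\le C\log n$ and $|\nabla\Sigma|\le Cn$. This holds wherever the other dislocations are on their planes. In particular $|g|\le\Gamma:=C\log n$.

Choose $\iota>0$ with $\iota<\alpha-1$ and $\iota(\beta+1)<\vartheta-1$, and let $R=n^{-1-\iota}$. On $[-R,R]$ define

$$U(q)=\beta V(q,d_n)+\frac{\Gamma|q|}{2\nu},\qquad\phi'(q)=e^{-U(q)}\int_0^qe^{U},\qquad\phi(0)=0 .$$

The function $\phi$ is even, nonnegative and $C^2$, and

$$2\nu\phi''+\Big(g-\frac2nK\Big)\phi'=2\nu+(g-\Gamma\operatorname{sign}q)\,\phi'\le2\nu .$$

Since $\Gamma R/\nu$ is bounded, $e^U$ is comparable to $|(q,d_n)|^{-\beta}$. Hence $\phi(R)\ge cR^{\beta+1}d_n^{1-\beta}$. By Itô's formula and optional stopping,

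$$\mathbb P\Big(\sup_{t\le T}|q_t|\ge R\Big)\le\frac{2\nu T}{\phi(R)}\le Cn^{1-\vartheta+\iota(\beta+1)}\to0 .$$

While $|q|\le R$, the drift of $x^++x^-$ is at most $CnR=Cn^{-\iota}$, and its noise vanishes as $n\to\infty$. So the maximal displacement of each dislocation tends to zero in probability, uniformly in its label. This proves the claim.

*Case (b).* Let $R=(1+\sqrt2)d_n$ and $\ell=\frac14(An)^{-1/2}$. By (2.3), the points $p_k$ are at least $4\ell$ apart. Consider the maximal time interval on which all offsets satisfy $|q|\le R$ and each dipole stays in its ball $B(p_k,\ell)$.

Let $y_{kl}$ be the difference of the heights of $p_k$ and $p_l$. The two members of each other dipole nearly cancel, so on $B(p_k,\ell)$

$$|\Sigma-F|\le\frac Cn\sum_{l\ne k}\frac R{(|y_{kl}|+\ell)^2}\le\frac{CR}\ell\le Cn^{-1/2}.$$

In the same way $|\nabla\Sigma|\le C+CR/\ell^2\le C$. The midpoints therefore move at speed $O(1/n)$, and no dipole reaches the boundary of its ball before time $T$.

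By (1.4), $\frac2nK(\pm R,d_n)=\pm\frac1{2a}+O(1/n)$. Since $|g|\le2\|F\|_\infty+Cn^{-1/2}$, the velocity of $q$ points strictly inwards at $\pm R$. The maximal interval thus contains $[0,T]$, and all displacements are $O(1/n)$. ∎

Theorems 3.1, 3.4 and 4.1 combine into the following dichotomy.

**Corollary 4.2.** Let $\rho_\circ$ and $F$ be smooth, with $\partial_x(\rho_\circ F)\not\equiv0$, and start from dipole configurations.

1. Let $d_n=n^{-\alpha}$ with $\alpha>1$, and $\nu=1/(\beta n)$. If $\beta<\alpha/(\alpha-1)$, the empirical measures converge to the solution of (1.3) on an initial time interval. If $\beta>\alpha/(\alpha-1)$, they converge to a stationary state that does not solve (1.3).
2. Let $d_n=a/n$ and $\nu=0$. The first alternative holds if $\min|F|>1/(4a)$, and the second if $\max|F|<1/(4a)$.

For the second part, note that $u$ is continuous and $u(0)=F$.

## Appendix A. Initial configurations

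**Lemma A.1.** Let $\boldsymbol\rho(0)$ have bounded densities.

1. There are configurations that satisfy (A1) with $\zeta=1/4$, (A2)$_1$ and (A3)$_1$. If desired, planes of opposite sign can be kept $cn^{-1/4}$ apart.
2. If $\rho^+(0)=\rho^-(0)$, there are dipole configurations of any height $0<d_n\le c/n$. For constant densities, any height $0<d_n\le1/n$ is possible along a sequence of $n$.

*Proof.* We use the Fibonacci lattices of numerical integration. Let $N'<N$ be consecutive Fibonacci numbers, and consider the subgroup of $\mathbb T^2$ formed by the $N$ sites $(kN'/N,k/N)$.

With $\varphi=(\sqrt5-1)/2$, we have the classical bounds $\operatorname{dist}(k\varphi,\mathbb Z)\ge1/(3k)$ and $|N'/N-\varphi|\le N^{-2}$. For $1\le k\le N/2$ they give $\operatorname{dist}(kN'/N,\mathbb Z)\ge1/(12k)$. So the difference $(x,y)$ of two distinct sites satisfies

$$|x||y|\ge\frac1{12N},\qquad|y|\ge\frac1N .$$

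The corresponding planar lattice has covolume $1/N$ and no nonzero vector shorter than $cN^{-1/2}$. A reduced basis therefore spans a cell of diameter at most $CN^{-1/2}$. Consequently, a rectangle with sides much longer than $N^{-1/2}$ contains at least $N/2$ times its area in sites.

Let $M\ge1$ bound the densities, and choose $N\in[16Mn,32Mn]$. Divide $\mathbb T^2$ into squares $Q$ of side $\ell=1/\lfloor n^{1/4}\rfloor$. Round the numbers $n\int_Q\rho^\pm(0)$ up or down to integers with sum $n$. In each square, put that many dislocations of each sign on arbitrary distinct sites.

Then $\mathsf d(\boldsymbol\mu_n(0),\boldsymbol\rho(0))\le C(\ell+1/(n\ell^2))\le Cn^{-1/4}$, and (2.3) and (A3)$_1$ hold for some $A$. There are also enough sites to put the positive dislocations in the lowest horizontal quarter of each square and the negative ones in the third. This proves the first part.

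For the second part, place only the $n/2$ positive dislocations in this way, and shift them by $(0,-d_n)$ with $d_n\le1/(2N)$. For constant densities take instead $n=2N$ and occupy all sites. ∎

**Lemma A.2.** Consider independent samples from a law $\boldsymbol\rho(0)$ with densities bounded by $M$. With probability at least $1-Cn^{-1/8}$, they satisfy (A1) with $\zeta=1/8$, (A2)$_m$ with $m=C\log n$, and $|y_{ij}|\ge n^{-3}$ for all $i\ne j$.

*Proof.* Comparing masses on the squares of side $\ell$ used above gives

$$\mathbb E\,\mathsf d(\boldsymbol\mu_n(0),\boldsymbol\rho(0))\le C\Big(\ell+\frac1{\ell\sqrt n}\Big)\le Cn^{-1/4}.$$

Markov's inequality yields (A1).

There are at most $n^4$ rectangles $R$ with corners in $n^{-1}\mathbb Z^2$. By Chernoff's bound, the number of samples of one sign in $R$ exceeds $6\log n+2Mn|R|$ with probability at most $n^{-6}$. Every rectangle lies in such an $R$ whose area is larger by at most $8/n$. A union bound gives (A2)$_m$.

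Finally, the probability that two heights are within $n^{-3}$ of each other is at most $Cn^2\cdot n^{-3}$. ∎
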